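\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\len}{length}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}
\title{Optimal bounds for jets of adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least $m_0$ such that $K_X+mL$ separates $k$-jets on every
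smooth polarized surface $(X,L)$ for all $m\geq m_0$. It equals
$\lfloor(k+2)^2/4\rfloor+2$. We solve the same problem for an arbitrary
finite scheme in place of a fat point. In dimension $n$, we prove that
$m>n+k+(1+k/n)^n$ suffices when $|L|$ has finite base locus, and we
construct examples showing that this is asymptotically optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. Fujita
\cite{Fuj} conjectured that $K_X+mL$ is free for $m\geq n+1$ and very ample
for $m\geq n+2$. Both statements hold on surfaces by Reider's theorem
\cite{Rei}, and a proof of the first in all dimensions is given in the recent
preprint \cite{OAI}. They are the cases $k=0,1$ of the following problem:
find the least number $m(n,k)\leq\infty$ such that $K_X+mL$ separates
$k$-jets at every point, for all $(X,L)$ of dimension $n$ and all
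$m\geq m(n,k)$.

For free $L$ the linear bound $m\geq n+k+1$ is enough; see \cite{SZ}.
Miranda's examples of small Seshadri constants \cite[Section 5]{Laz1} rule out
a linear bound in general. On surfaces, quadratic upper bounds are known
\cite[Section 7]{Laz1}. The best of them,
$m(2,k)\leq\lfloor(k+2)^2/4\rfloor+2$, follows from the work of Beltrametti
and Sommese \cite{BS} and of Langer \cite{Lan}. To our knowledge, the value
of $m(2,k)$ had not been determined for any $k\geq2$. In higher dimension,
Demailly \cite{Dem2}, following Siu, obtained a bound of order $k^n$ for
$2K_X+mL$.

We solve the problem completely on surfaces, and not only for jets. For a
finite scheme $Z$, let $\ell(Z)$ be the largest length of a Gorenstein closed
subscheme of $Z$.

\begin{theorem}[=Theorem \ref{surface} and Corollary \ref{fat}]\label{A}
Let $Z$ be a non-empty finite scheme of embedding dimension at most two. The
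least $m_0$ such that $K_X+mL$ separates $Z$, for every embedding of $Z$ in a
smooth polarized surface $(X,L)$ and every $m\geq m_0$, is $\ell(Z)+2$. In
particular
$$m(2,k)=\left\lfloor\frac{(k+2)^2}{4}\right\rfloor+2.$$
The same number is the optimal bound for $k$-jet ampleness.
\end{theorem}

In arbitrary dimension we set
$$\ell_n(k)=\max\{a_1\cdots a_n: a_i\in\mathbb{Z}_{>0},\ a_1+\cdots+a_n=n+k\}.$$
Thus $\ell_n(k)=2^k$ for $k\leq n$, and $\ell_n(k)=(1+k/n)^n$ when $n$
divides $k$. Define $m_{\mathrm{fin}}(n,k)\leq m(n,k)$ in the same way as
$m(n,k)$, allowing only those $L$ for which $|L|$ has finitely many base
points.

\begin{theorem}[=Corollary \ref{final}]\label{B}
For all $n\geq2$ and $k\geq0$,
$$n+\ell_n(k)\leq m_{\mathrm{fin}}(n,k)\leq n+k+1+\left(1+\frac kn\right)^n.$$
In particular $m_{\mathrm{fin}}(n,k)\sim(k/n)^n$ as $k\rightarrow\infty$, and
$m(n,k)\geq n+\ell_n(k)$.
\end{theorem}

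So isolated base points already change the growth from linear to degree $n$.
When $n$ divides $k$, the two bounds differ by $k+1$. For $n\geq3$ we prove
no upper bound on $m(n,k)$ itself. Its finiteness remains open, even for
$k=1$.

Here is an outline of the proofs. The upper bound in Theorem \ref{A} is
Reider's method as developed in \cite{BS, Lan}; the new point is that it is
attained for every $Z$. We realize a longest Gorenstein subscheme
$W\subset Z$ as a Cartier divisor on a plane curve $C$. We then blow up
points of $C$ so that its normal bundle becomes a degree one root of
$\OO_C(W)$, and we show that the points can be chosen to make the strict
transform of $C$ ample. The lower bound in Theorem \ref{B} comes from
weighted complete intersections of degree one. For the upper bound, we
consider the divisors in $|tL|_{\mathbb{Q}}$ of multiplicity at least $n+k$
at a point, and measure their singularities along a curve by a convex
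function $\mu(t)$. Counting conditions bounds the integral of $\mu^{n-1}$,
and convexity turns this into a pointwise estimate with the sharp constant.

\subsection*{Organization of the paper}
Section \ref{S2} recalls the role of Gorenstein subschemes and the upper bound
on surfaces. In Section \ref{S3} we construct the extremal surfaces and prove
Theorem \ref{A}. The examples in arbitrary dimension are given in Section
\ref{S4}, and the upper bound of Theorem \ref{B} is proved in Section
\ref{S5}.

\subsection*{Notation}
We work over $\CC$. A polarized manifold $(X,L)$ is a smooth projective
variety with an ample line bundle. We use both additive and multiplicative
notation for line bundles, and write $\mm_x$ for the ideal of a point $x$. A
line bundle $M$ \emph{separates} a finite subscheme $Z$ if
$H^0(X,M)\rightarrow H^0(M|_Z)$ is surjective. It then separates every
subscheme of $Z$. It \emph{separates $k$-jets} at $x$ if it separates the
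subscheme defined by $\mm_x^{k+1}$. It is \emph{$k$-jet ample} if it
separates the subscheme defined by $\mm_{x_1}^{k_1}\cdots\mm_{x_r}^{k_r}$ for
all distinct points $x_i$ and positive integers $k_i$ with $\sum k_i=k+1$.

\section{Gorenstein subschemes}\label{S2}
The material of this section is essentially contained in \cite{BS} and
\cite{Lan}. We include the short proofs, because we need the statements for
one subscheme at a time.

\begin{definition}
For a finite scheme $Z$, we denote by $\ell(Z)$ the maximum of the lengths of
the Gorenstein closed subschemes of $Z$.
\end{definition}

The invariant $\ell$ is additive over connected components. Recall that a
finite subscheme of a smooth surface is Gorenstein if and only if it is a
local complete intersection.

\begin{lemma}\label{minimal}
Let $W$ be minimal among the finite subschemes that a line bundle $M$ does not
separate. Then $W$ is Gorenstein.
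\end{lemma}
\begin{proof}
Put $A=H^0(\OO_W)$ and trivialize $M|_W$. Some non-zero linear form $\varphi$
on $A$ kills the image of $H^0(X,M)$. By minimality, $\ker\varphi$ contains no
non-zero ideal. Hence the map $A\rightarrow\Hom_{\CC}(A,\CC)$,
$u\mapsto u\varphi$, is injective. It is therefore an isomorphism of
$A$-modules.
\end{proof}

\begin{lemma}\label{length}
Let $R=\CC[[x,y]]$ and $\mm=(x,y)$. Then
$\ell(\Spec R/\mm^{k+1})=\lfloor(k+2)^2/4\rfloor$.
\end{lemma}
\begin{proof}
Let $A$ be a Gorenstein quotient of $R/\mm^{k+1}$, and write $k+1=i+j$ with
$|i-j|\leq1$. The subspaces $\mm^iA$ and $\mm^jA$ are orthogonal under the
duality pairing of $A$. Hence
$$\dim A\leq\dim A/\mm^iA+\dim A/\mm^jA\leq\binom{i+1}{2}+\binom{j+1}{2}
=\left\lfloor\frac{(k+2)^2}{4}\right\rfloor.$$
Equality holds for $A=R/(x^a,y^b)$ with $a+b=k+2$ and $|a-b|\leq1$.
\end{proof}

\begin{proposition}\label{reider}
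Let $Z$ be a non-empty finite subscheme of a smooth polarized surface $(X,L)$.
Then $K_X+mL$ separates $Z$ if $m\geq\ell(Z)+2$, or if $m\geq\ell(Z)+1$ and
$L^2\geq2$.
\end{proposition}
\begin{proof}
Suppose not, and let $W\subset Z$ be a minimal subscheme that is not
separated. By Lemma \ref{minimal} it is a local complete intersection, of
length $w\leq\ell(Z)$. By minimality, a section of $K_X+mL$ vanishing on a
subscheme of $W$ of length $w-1$ vanishes on $W$. This is the
Cayley--Bacharach condition, so \cite[Theorem 5.1.1]{HL} provides a locally
free extension
$$0\rightarrow\OO_X\rightarrow E\rightarrow L^{\otimes m}\otimes\II_W\rightarrow0.$$
Under either hypothesis $c_1(E)^2=m^2L^2>4w=4c_2(E)$. By Bogomolov's
inequality \cite[Theorem 3.4.1]{HL}, $E$ has a saturated invertible subsheaf
$A$ with $A\cdot L>mL^2/2$. Since $\Hom(A,\OO_X)=0$, it maps non-trivially to
$L^{\otimes m}\otimes\II_W$. We obtain an effective divisor $D\in|mL-A|$
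containing $W$, and $\delta=L\cdot D$ satisfies $1\leq\delta<mL^2/2$. As $A$
is saturated, $c_2(E)\geq A\cdot D$. The Hodge index theorem now gives
$$w\geq m\delta-D^2\geq\delta\left(m-\frac{\delta}{L^2}\right)\geq m-\frac{1}{L^2},$$
which contradicts both hypotheses.
\end{proof}

\section{Extremal surfaces}\label{S3}
Throughout this section $Z$ is a non-empty finite scheme of embedding
dimension at most two. Each connected component of $Z$ is the spectrum of a
quotient of $\CC[[x,y]]$, so we may fix an embedding $Z\subset\PP^2$. We also
fix a Gorenstein subscheme $W\subset Z$ of length $\ell=\ell(Z)$, and an
integer $d\geq\ell+3$.

Our surface will be the blow-up of $d^2-1$ points on a curve of degree $d$.
For general points of the plane, the strict transform of such a curve is ample
by K\"uchle \cite{Kuc} and Xu \cite{Xu}. Our points are special. Instead we
exclude relations among them in the Picard group of the curve, a device that
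goes back to Zariski \cite{Zar}.

\begin{lemma}\label{curve}
There is an integral plane curve $C$ of degree $d$ containing $W$ as a Cartier
divisor, such that $\xi_C=\OO_{\PP^2}(\ell)|_C\otimes\OO_C(-dW)$ has infinite
order in $\Pic^0(C)$.
\end{lemma}
\begin{proof}
Let $\Lambda=|\II_W(d)|$. The non-integral curves have codimension $d-1$ in
$|\OO_{\PP^2}(d)|$, hence codimension at least $d-1-\ell\geq2$ in $\Lambda$.
Since $d\geq\ell$, the sheaf $\II_W(d)$ is globally generated. At each point
of $W$, the equation of a general member of $\Lambda$ is therefore one of two
generators of $\II_W$. Let $U\subset\Lambda$ be the dense open set of integral
curves with this property, and let
$\mathcal{C}\subset\PP^2\times\Lambda$ be the universal curve. Then
$W\times U$ is a relative Cartier divisor on $\mathcal{C}|_U$, and the $\xi_C$
are the restrictions of one line bundle $\xi$.

For $e\geq1$, the curves with $\xi_C^e\cong\OO_C$ form a closed subset of $U$.
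As $\CC$ is uncountable, it suffices to show that this subset is proper.
Otherwise, by the seesaw principle, $\xi^e$ is trivial over a dense open set
$U'\subset U$.

Consider $\mathcal{C}^\circ=\mathcal{C}\setminus(W\times\Lambda)$ with its
projections $p$ to $\PP^2\setminus W$ and $q$ to $\Lambda$. The map $p$ is a
projective bundle, so $\mathcal{C}^\circ$ is smooth and its Picard group is
freely generated by $p^*\OO(1)$ and $q^*\OO(1)$. The line bundle
$p^*\OO(e\ell)$ is trivial over $U'$, so it is represented by a divisor lying
over $\Lambda\setminus U'$. The fibers of $q$ are curves, so each prime
component $V$ of this divisor dominates a hypersurface $T\subset\Lambda$. A
general member of $T$ is integral, and hence $q^*T$ is a positive multiple of
$V$. Thus a positive power of $p^*\OO(1)$ is pulled back from $\Lambda$, a
contradiction.
\end{proof}

Fix such a curve $C$ and put $H=\OO_{\PP^2}(1)|_C$. The connected commutative
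algebraic group $\Pic^0(C)$ is divisible. Hence there is a line bundle $N$ of
degree one on $C$ with
\begin{equation}\label{root}
N^{\ell}\cong\OO_C(W).
\end{equation}
Set $M=H^d\otimes N^{-1}$ and $r=\deg M=d^2-1$. Since $r\geq2p_a(C)+1$, the
line bundle $M$ is very ample.

\begin{lemma}\label{points}
There are distinct smooth points $p_1,\dots,p_r$ of $C$ outside $Z$, with
$\sum p_i\in|M|$, such that any relation $H^e\cong\OO_C(\sum m_ip_i)$ with
$e,m_i\in\mathbb{Z}$ has $m_1=\cdots=m_r$.
\end{lemma}
\begin{proof}
Let $P$ be the variety of ordered $r$-tuples of distinct smooth points outside
$Z$ with sum in $|M|$. The monodromy group of the hyperplane sections of an
integral complex projective curve is the full symmetric group
\cite[Chapter III, Section 1]{ACGH}. So $P$ is irreducible. Since any two
points lie on a hyperplane, $P$ dominates $C\times C$ by any two of its
coordinates.

Each relation defines a closed subset of $P$. Suppose that a relation with
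$m_i\neq m_j$ holds on all of $P$. Interchanging $p_i$ and $p_j$ and
subtracting, we find that $(m_i-m_j)(p-p')\sim0$ for general $p,p'\in C$. This
is impossible: the points of $\Pic^0(C)$ killed by $m_i-m_j$ are finite in
number, while distinct smooth points of $C$ are not linearly equivalent,
because $p_a(C)>0$. Hence a very general point of $P$ has the required
property.
\end{proof}

\begin{theorem}\label{surface}
There is a smooth rational surface $X$ containing $Z$, with an ample line
bundle $L$ of degree $L^2=1$, such that $K_X+(\ell(Z)+1)L$ does not separate
$Z$. Hence the bound $\ell(Z)+2$ of Proposition \ref{reider} is optimal for
every $Z$.
\end{theorem}
\begin{proof}
Let $X$ be the blow-up of $\PP^2$ at the points of Lemma \ref{points}. It
contains $Z$. The strict transform of $C$ is isomorphic to $C$, and we denote
it by the same letter. Put $L=\OO_X(C)$. Then $L^2=d^2-r=1$ and
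$L|_C\cong H^d\otimes M^{-1}=N$.

\bigskip
\textbf{Step 1.} The line bundle $L$ is ample.
\bigskip

By the Nakai--Moishezon criterion, it is enough to show that every irreducible
curve $\Gamma\subset X$ meets $C$. Suppose that $\Gamma$ does not. Then it is
not exceptional, so it is the strict transform of a plane curve of degree
$e>0$, with multiplicities $m_i$ at the points $p_i$. The triviality of
$\OO_X(\Gamma)|_C$ means that $H^e\cong\OO_C(\sum m_ip_i)$. By Lemma
\ref{points} all $m_i$ equal one integer $c$, so that $N^c\cong H^b$ with
$b=dc-e$. Comparing degrees gives $c=db$, and $b\neq0$ because $e\neq0$. By
(\ref{root}),
$$\OO_C(dbW)\cong N^{c\ell}\cong H^{b\ell}.$$
Thus $\xi_C^b$ is trivial, contrary to Lemma \ref{curve}.

\bigskip
\textbf{Step 2.} The line bundle $K_X+(\ell+1)L$ does not separate $W$.
\bigskip

By adjunction and (\ref{root}), its restriction to $C$ is
$\omega_C\otimes N^\ell\cong\omega_C(W)$. In the exact sequence
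$$H^0(\omega_C(W))\rightarrow H^0(\omega_C(W)|_W)\rightarrow H^1(\omega_C)
\rightarrow H^1(\omega_C(W)),$$
the third term is $\CC$ and the last is zero. So the first map is not
surjective. Since $W\subset Z$, the theorem follows.
\end{proof}

\begin{corollary}\label{fat}
On smooth polarized surfaces, the optimal bound for separating the subschemes
defined by $\mm_{x_1}^{k_1}\cdots\mm_{x_r}^{k_r}$ is
$$m\geq2+\sum_{i=1}^r\left\lfloor\frac{(k_i+1)^2}{4}\right\rfloor.$$
In particular $m(2,k)=\lfloor(k+2)^2/4\rfloor+2$, and this is also the optimal
bound for $k$-jet ampleness.
\end{corollary}
\begin{proof}
The first statement follows from Lemma \ref{length}, Proposition \ref{reider}
and Theorem \ref{surface}. The function
$j\mapsto\lfloor(j+1)^2/4\rfloor$ vanishes at $0$ and has non-decreasing
increments, so it is superadditive. For fixed $\sum k_i$, the bound is
therefore largest when $r=1$.
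\end{proof}

\section{Weighted complete intersections of degree one}\label{S4}
We now turn to arbitrary dimension $n\geq2$. The examples are weighted
complete intersections in the sense of Mori \cite{Mori}. A related example is
the surface of degree $10$ in $\PP(1,1,2,5)$, whose singular curves of degree
one were used by Bauer and Szemberg \cite[Example 1.2]{BaSz} to obtain the
Seshadri constant $1/2$.

\begin{theorem}\label{wci}
Let $a_1,\dots,a_n$ be positive integers and $\ell=a_1\cdots a_n$. There is a
polarized manifold $(X,L)$ of dimension $n$, such that $|L|$ has finite base
locus, and a subscheme
$$W\cong\Spec\CC[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$$
of $X$, such that $K_X+mL$ separates $W$ if and only if $m\geq n+\ell$.
\end{theorem}
\begin{proof}
\textbf{Step 1.} The equations.
\bigskip

Define weights by $w_1=a_2\cdots a_n$ and $w_j=\ell w_1+w_{j-1}/a_j$ for
$2\leq j\leq n$. By induction $w_j=u_ja_{j+1}\cdots a_n$, where $u_j$ is an
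integer congruent to $1$ modulo $\ell$. In particular the weights are
integers, and $w_1$ and $w_n$ are coprime. Give $x_j$ the weight $w_j$, and
take further variables $t_1,\dots,t_n$ of weight one. For $2\leq j\leq n$, the
polynomial
$$f_j=x_j^{a_j}-x_1^{a_j\ell}x_{j-1}$$
is homogeneous of degree $d_j=a_jw_j$. Let $G_j\in\CC[t_1,\dots,t_n]$ be a
general form of degree $d_j$ in the ideal $(t_2,\dots,t_n)$. We set
$$R=\CC[x,t]/(f_2-G_2,\dots,f_n-G_n),\qquad Y=\Spec R\setminus\{0\},
\qquad X=\Proj R.$$
Note that the locus $\{f_2=\cdots=f_n=0\}\subset\CC^n$ is finite over the
$x_1$-line, and that all coordinates of its non-zero points are non-zero.

\bigskip
\textbf{Step 2.} The scheme $Y$ is smooth of dimension $n+1$, and $\CC^*$ acts
freely on it.
\bigskip

On the open set where $(t_2,\dots,t_n)\neq0$, the forms $G_j$ move without
base points. The total space of the family of all choices is therefore smooth
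there, and the assertion about $Y$ follows from generic smoothness.

Consider next a point of $Y$ with $t_2=\cdots=t_n=0$, so that all $f_j$ vanish.
If $x\neq0$, the matrix $(\partial f_j/\partial x_i)_{i,j\geq2}$ is triangular
with non-zero diagonal. If $x=0$, then $t_1\neq0$ and the matrix
$(\partial G_j/\partial t_i)_{i,j\geq2}$ is invertible, since the $G_j$ are
general. In both cases the Jacobian matrix has rank $n-1$.

A point with $t\neq0$ has trivial stabilizer. At a point of $Y$ with $t=0$,
both $x_1$ and $x_n$ are non-zero, and their weights are coprime. So the action
is free.

\bigskip
\textbf{Step 3.} The sections of $K_X+mL$.
\bigskip

By Step 2, $R$ is a complete intersection with at most an isolated
singularity, hence a normal domain. The quotient $X=Y/\CC^*$ is a smooth
projective $n$-fold, $L=\OO_X(1)$ is an ample line bundle, and
$H^0(X,L^i)=R_i$ for all $i$. The base locus of $|L|$ lies in the finite set
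$X\cap\{t=0\}$. The residue of $dx\wedge dt/\prod(f_j-G_j)$ is a nowhere
vanishing top form on $Y$, which gives
$$K_X\cong L^{\sigma},\qquad \sigma=\sum_{j=2}^nd_j-\sum_{j=1}^nw_j-n.$$

Let $W\subset X$ be defined by $t_2=\cdots=t_n=x_1^{a_1}=0$. Modulo these
equations $f_j-G_j$ equals $x_j^{a_j}$. So $W$ lies in the chart $t_1=1$ and
has the stated coordinate ring, with basis the monomials $x^\alpha$ for
$0\leq\alpha_j<a_j$. The image of $R_i$ in this ring is spanned by the basis
monomials of weight at most $i$. Since $a_1w_1=\ell$, the largest weight of a
basis monomial is
$$\sum_{j=1}^n(a_j-1)w_j=\ell+\sigma+n.$$
Hence $K_X+mL=L^{\sigma+m}$ separates $W$ exactly when $m\geq n+\ell$.
\end{proof}

\begin{corollary}\label{lower}
We have $m(n,k)\geq m_{\mathrm{fin}}(n,k)\geq n+\ell_n(k)$.
\end{corollary}
\begin{proof}
If $\sum(a_j-1)=k$, the $(k+1)$-st power of the maximal ideal of $W$ is zero.
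So a line bundle that separates $k$-jets at the support of $W$ separates $W$.
\end{proof}

\section{Polarizations with finite base locus}\label{S5}
In this section we show that Corollary \ref{lower} has the right leading term.
The idea of bounding singularities along positive dimensional subvarieties by
the small cost of the singularity imposed at a point is due to Demailly
\cite{Dem1}; see \cite{ELN} for an algebraic treatment. We obtain the sharp
constant by letting the multiple of $L$ vary.

Let $\OO$ be the local ring of a smooth complex variety at a point of
codimension $c\geq1$. For an ideal $\mathfrak{a}\subset\OO$, let
$\mu(\mathfrak{a})$ be the reciprocal of its log canonical threshold, with
$\mu(\OO)=0$ and $\mu(0)=\infty$. It is the supremum of
$v(\mathfrak{a})/A(v)$ over divisorial valuations $v$, where $A$ is the log
discrepancy. Hence
\begin{equation}\label{subadd}
\mathfrak{a}_1\mathfrak{a}_2\subset\mathfrak{a}\quad\Longrightarrow\quad
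\mu(\mathfrak{a})\leq\mu(\mathfrak{a}_1)+\mu(\mathfrak{a}_2).
\end{equation}
We need the following inequality of de Fernex, Ein and Musta\c{t}\u{a}.

\begin{theorem}\label{dfem}
If $\mathfrak{a}$ has finite colength, then
$\len(\OO/\mathfrak{a})\geq c^c\mu(\mathfrak{a})^c/c!$.
\end{theorem}
\begin{proof}
This is \cite[Theorem 1.1]{dFEM}.
\end{proof}

\begin{theorem}\label{upper}
Let $(X,L)$ be a polarized manifold of dimension $n\geq2$, and let $a\geq1$ be
an integer such that $|aL|$ has finite base locus. Then $K_X+mL$ separates
$k$-jets at every point as soon as
$$m>a(n+k)+\left(1+\frac kn\right)^n.$$
\end{theorem}
\begin{proof}
Fix $x\in X$ and put $\nu=n+k$. The sections of $L^a$ that vanish at $x$ form a
subspace of codimension at most one. Since $L$ is ample, their common zero
locus has dimension at most one. So $n-1$ general such sections
$s_1,\dots,s_{n-1}$ cut out a one-dimensional scheme $C$, with ideal
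$\II\subset\mm_x$.

Choose $b>0$ and a section $h\in H^0(X,L^b)$ that vanishes neither at $x$ nor
on any irreducible component of $C$. Write $(h)$ for the ideal of its zero
divisor. Choose $i_0\geq b$ such that, for all $i\geq i_0$, the bundle $L^i$ is
globally generated and separates the finite scheme $T$ defined by $\II+(h)$.

For integers $i,j\geq0$, let $V(i,j)=H^0(X,L^i\otimes\mm_x^j)$. Let
$\bb(i,j)$ be its base ideal and $c(i,j)$ its codimension in $H^0(X,L^i)$.
Then
\begin{equation}\label{basic}
0\leq c(i,j)\leq\binom{j+n-1}{n},\qquad
\bb(i,j)\,\bb(i',j')\subset\bb(i+i',j+j').
\end{equation}
Multiplying monomials of degree $j$ in $s_1,\dots,s_{n-1}$ by sections of
$L^{i-aj}$ shows that
\begin{equation}\label{contain}
\II^j\subset\bb(i,j)\qquad\mbox{for } i\geq aj+i_0.
\end{equation}
In the first three steps we fix an irreducible component $\Gamma$ of $C$, and
compute $\mu$ in the local ring $\OO_{X,\Gamma}$, which has dimension $n-1$.

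\bigskip
\textbf{Step 1.} For $i\geq aj+i_0$, the colength $\lambda(i,j)$ of $\bb(i,j)$
in $\OO_{X,\Gamma}$ satisfies
\begin{equation}\label{increment}
c(i,j)-c(i-b,j)\geq b\,\lambda(i,j).
\end{equation}
\medskip

We first note that $L^i$ separates the finite scheme defined by $\II^j+(h)$.
Indeed, filter its structure sheaf by the images of the ideals $\II^p$. For
$p<j$, the $p$-th graded piece twisted by $L^i$ is a quotient of a sum of
copies of $L^{i-ap}|_T$, one for each monomial of degree $p$ in
$s_1,\dots,s_{n-1}$. All sections of these copies lift to $X$, because
$i-ap\geq i_0$. By (\ref{contain}), $L^i$ also separates the scheme $S$ defined
by $\bb(i,j)+(h)$.

Since $h$ does not vanish at $x$, we have
$hH^0(L^{i-b})\cap V(i,j)=hV(i-b,j)$. So the left side of (\ref{increment}) is
the codimension of $V(i,j)+hH^0(L^{i-b})$ in $H^0(L^i)$. This subspace
restricts to zero on $S$, so its codimension is at least $\len S$.

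Let $\Gamma'$ be the subscheme defined by the contraction of
$\bb(i,j)\OO_{X,\Gamma}$ to $\OO_X$. If it is non-empty, it is a curve without
embedded points, with cycle $\lambda(i,j)\Gamma$. Its intersection with
$\{h=0\}$ is contained in $S$ and has length
$b\,\lambda(i,j)(L\cdot\Gamma)\geq b\,\lambda(i,j)$. This proves
(\ref{increment}).

\bigskip
\textbf{Step 2.} An integral inequality.
\bigskip

For rational $t>a\nu$ we define
$$\mu(t)=\inf_q\frac1q\,\mu\big(\bb(qt,q\nu)\big),$$
where $q$ runs over the positive integers with $qt\in\mathbb{Z}$. It is finite
by (\ref{contain}). By (\ref{subadd}) and (\ref{basic}), the infimum is the
limit over sufficiently divisible $q$, and $\mu$ is convex. It therefore
extends to a continuous, convex, non-negative function on $(a\nu,\infty)$.

Fix $a\nu<t_1<t_2$ and a large integer $q$. We sum (\ref{increment}), with
$j=q\nu$, over the multiples $i$ of $b$ in $[qt_1,qt_2]$. The left sides
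telescope. Using (\ref{basic}), Theorem \ref{dfem} and the inequality
$\mu(\bb(i,q\nu))\geq q\mu(i/q)$, we get
$$\binom{q\nu+n-1}{n}\geq\frac{(n-1)^{n-1}}{(n-1)!}\,q^n\sum_i\frac bq\,
\mu\Big(\frac iq\Big)^{n-1}.$$
The last sum is a Riemann sum. Divide by $q^n$ and let $q\rightarrow\infty$.
As $t_1$ and $t_2$ are arbitrary, this yields
\begin{equation}\label{integral}
n(n-1)^{n-1}\int_{a\nu}^{\infty}\mu(t)^{n-1}\,dt\leq\nu^n.
\end{equation}

\bigskip
\textbf{Step 3.} If $\tau>0$ and $\mu(a\nu+\tau)\geq1$, then
$\tau\leq(\nu/n)^n$.
\bigskip

Put $t_0=a\nu+\tau$. By convexity there is a real number $\kappa$ with
$\mu(t)\geq1-\kappa(t-t_0)$ for all $t>a\nu$. The integral in (\ref{integral})
is finite, so $\kappa>0$. Integrating from $a\nu$ to $t_0+1/\kappa$, we find
$$\nu^n\geq(n-1)^{n-1}\frac{(1+\kappa\tau)^n}{\kappa}\geq n^n\tau.$$
The second inequality is that of the arithmetic and geometric means, applied
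to $\kappa\tau$ and $n-1$ copies of $1/(n-1)$.

\bigskip
\textbf{Step 4.} Separation of jets.
\bigskip

Choose a rational number $t$ with $a\nu+(\nu/n)^n<t<m$. By Step 3 we have
$\mu(t)<1$ for every component of $C$. For large and divisible $q$, the ideal
$\bb=\bb(qt,q\nu)$ is then trivial outside $C$, and has log canonical threshold
greater than $1/q$ at each generic point of $C$. So the multiplier ideal
$\mathcal{J}=\mathcal{J}(\bb^{1/q})$ defines a finite scheme. Moreover
$$\mathcal{J}\subset\mathcal{J}(\mm_x^{\nu})=\mm_x^{\nu-n+1}=\mm_x^{k+1}.$$
The sheaf $L^{qt}\otimes\bb$ is globally generated and $m>t$. By Nadel's
vanishing theorem \cite[Corollary 9.4.15]{Laz2},
$H^1(X,\OO_X(K_X+mL)\otimes\mathcal{J})=0$. Hence $K_X+mL$ separates the scheme
defined by $\mathcal{J}$, and in particular it separates $k$-jets at $x$.
\end{proof}

\begin{corollary}\label{final}
For $n\geq2$ and $k\geq0$ we have
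$$n+\ell_n(k)\leq m_{\mathrm{fin}}(n,k)\leq n+k+1+\left(1+\frac kn\right)^n.$$
For fixed $n$, both sides are asymptotic to $(k/n)^n$.
\end{corollary}
\begin{proof}
Combine Corollary \ref{lower} with Theorem \ref{upper} for $a=1$, and note that
$(k/n)^n\leq\ell_n(k)\leq(1+k/n)^n$.
\end{proof}

\begin{remark}
It is natural to ask whether $m(n,k)=n+\ell_n(k)$ for all $n$ and $k$. The
cases $k=0$ and $k=1$ are Fujita's two conjectures, and the case $n=2$ is
Corollary \ref{fat}. The proof of Theorem \ref{upper} does not answer this,
because we have no bound for $a$ in terms of $n$.
\end{remark}

\end{document}
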